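# Polar curves by Lagrange interpolation: a short proof of Corral's theorem on kind singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corral proved that a plane curve germ is the curve of separatrices of a generalized curve foliation with perfect adjoint generic polar exactly when the germ is "kind". She also determined the equisingularity type of that polar. We give a short proof. One partial fraction expansion locates the Puiseux roots of the polar. One count of orbits of roots of unity then gives both the kindness condition and the equisingularity type.

## 1. Introduction

### 1.1. Definitions

Let $C=C_1\cup\dots\cup C_r\subset(\mathbb C^2,0)$ be a reduced curve of multiplicity $m\ge2$, with equation $f=f_1\cdots f_r$. Let $\pi$ be its minimal embedded resolution, beginning with the blow-up of the origin. A *crossing* is a singular point of $\pi^{-1}C$. A *corner* is a crossing of two exceptional components.

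A *curvette* of an exceptional component $E$ is a branch whose strict transform is smooth and transversal to $E$ at a point that is not a crossing. Its multiplicity is denoted $m(E)$.

Orient the dual graph away from the first component, and let $b_E$ be the number of edges and arrows leaving $E$. The component $E$ is a *bifurcation divisor* if $b_E\ge2$, and *terminal* if $b_E=0$. A *dead arc* runs from a bifurcation divisor $E$ to a terminal divisor $E_{\rm end}$ through no other bifurcation divisor. The curve $C$ is **kind** if $m(E)=2m(E_{\rm end})$ for every dead arc.

For kind $C$, call a curve $Z$ **standard** if it is the union of the following curvettes, through distinct points:

- $b_E-1$ curvettes of each bifurcation divisor $E$ without a dead arc;
- $b_E-2$ curvettes of $E$ and one of $E_{\rm end}$, for each dead arc.

The equisingularity type of $C\cup Z$ then depends only on that of $C$. It is denoted $\chi_C$.

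Let $Y$ be a curve with smooth branches. A curve $W$ is a **perfect adjoint** of $Y$ if $m_p(W)=m_p(Y)-1$ at all infinitely near points $p$ of $Y$, and the minimal resolution of $Y$ is an embedded resolution of $W$. In particular, $W$ is reduced and avoids the corners.

A **$C$-ramification** is a map $\rho$ given by $x=u^n$, $y=v$, in coordinates with $x=0$ not tangent to $C$, such that $\rho^{-1}C$ has smooth branches. When $\rho$ is applied to a second curve, the axis $x=0$ is also assumed not tangent to that curve. This convention is implicit in [7]. Without it, one could ramify along the polar of an ordinary double point and make it non-reduced.

Let $\mathbb G_C$ be the set of *generalized curve* foliations with curve of separatrices $C$. These are non-dicritical and have no saddle-node in their reduction. Let $\mathbb G_C^*$ consist of those $\mathcal F\in\mathbb G_C$ such that, for every $C$-ramification $\rho$, no corner in the reduction of $\rho^*\mathcal F$ has Camacho–Sad index $-1$.

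For $\lambda\in(\mathbb C^*)^r$, let $\mathcal L_\lambda$ be the foliation defined by $\omega_\lambda=f\sum\lambda_i\,df_i/f_i$, and put $|\lambda|=\sum m_0(C_i)\lambda_i$. For $\mathcal F\in\mathbb G_C$, the *exponent vector* $\lambda(\mathcal F)\in\mathbb P^{r-1}$ is the $\lambda$ for which $\mathcal F$ and $\mathcal L_\lambda$ have the same Camacho–Sad indices after $\pi$. Its existence [6] is reproved in Lemma 2.

A *polar* of the foliation $\omega=0$ is a curve $\Gamma=\{\omega(X)=0\}$, where $X$ is a holomorphic vector field with $X(0)\ne0$. This includes the usual polars in every coordinate system. *Generic* means that the direction of $X(0)$ avoids a finite set. Let $\wp(\mathcal F)$ be the equisingularity type of $C\cup\Gamma$ for generic $\Gamma$.

Finally, $U_C$ is the set of vectors $\lambda(\mathcal F)$, where $\mathcal F\in\mathbb G_C^*$ has a generic polar $\Gamma$ such that $\rho^{-1}\Gamma$ is a perfect adjoint of $\rho^{-1}C$ for every $C$-ramification $\rho$.

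### 1.2. The theorem

**Theorem.** *There is a Zariski open set $V_C\subset\mathbb P^{r-1}$, given explicitly in §5, with the following properties.*

**(a)** *Let $\mathcal F\in\mathbb G_C$ and $\lambda=\lambda(\mathcal F)$, or let $\mathcal F=\mathcal L_\lambda$ with $|\lambda|\neq0$. Let $\Gamma$ be a generic polar of $\mathcal F$.*

- *If $\lambda\in V_C$, then $C$ is kind, $\Gamma$ is standard, and $\rho^{-1}\Gamma$ is a perfect adjoint of $\rho^{-1}C$ for every $C$-ramification $\rho$.*
- *If $\lambda\notin V_C$, then $\rho^{-1}\Gamma$ is a perfect adjoint of $\rho^{-1}C$ for no $C$-ramification $\rho$.*

**(b)** $U_C=\{\lambda\in V_C:\ \mathcal L_\lambda\text{ is not dicritical}\}$.

**(c)** *$C$ is kind $\iff V_C\ne\emptyset\iff U_C\neq\emptyset$. In this case $\wp(\mathcal F)=\chi_C$ for every $\mathcal F\in\mathbb G_C$ with $\lambda(\mathcal F)\in U_C$.*

This contains the main theorem of Corral [7, Theorem 4], together with her description of $\chi_C$.

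One phrase of that theorem needs care. It calls $U_C$ Zariski open, and this must be read relative to the exponent vectors that actually occur. In that sense it follows from (a), which gives $U_C=V_C\cap\lambda(\mathbb G_C^*)$. The set $U_C$ need not be Zariski open in the whole of $\mathbb P^{r-1}$. For $C=\{xy=0\}$ it is non-empty and omits every $\lambda$ with $\lambda_1/\lambda_2\in\mathbb Q_{<0}$. By (b), dicritical exponents are the only discrepancy, and by (a) the conclusion about polars holds for those $\mathcal L_\lambda$ too.

### 1.3. Previous work and what is new

For $\omega=df$, the position of the polar relative to $C$ was studied by Merle [15], Kuo–Lu [12], Lê–Michel–Weber [14] and Casas-Alvero [5], among others. Corral [6] proved a decomposition theorem for polars of foliations in $\mathbb G_C^*$. Later work extends the decomposition to Jacobian curves [8] and logarithmic models to higher dimension [4]; see the survey [9].

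The only proof of the theorem on kind singularities known to me is that of [7]. It starts from the decomposition theorem and the Newton polygon estimates of [6]. It treats curves with smooth branches first, comparing the polars of $\mathcal F$ and $\mathcal L_\lambda$. It then compares $\rho^{-1}\Gamma$ with the polar of $\rho^*\mathcal F$. It also runs three separate case analyses over three types of divisor.

What is new here is the proof. The interpolation formula (3) applies directly to $\mathcal F$, for arbitrary $C$. It replaces the decomposition theorem, the Newton polygon estimates and both comparisons. Kindness and the shape of $\chi_C$ come together from equation (2). As by-products, part (a) needs no condition on corner indices, and part (b) identifies $U_C$ exactly.

Several ingredients are borrowed.

- The tree of roots is due to Kuo–Lu [12]. Rational functions attached to its vertices are used by Kuo–Parusiński [13].
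- Weierstrass division is applied to foliations, for another purpose, in [11].
- The function $h$ of §2 is Saito's residue [16]. Its non-vanishing reflects the vanishing of the GSV index of a generalized curve [1].
- The polynomials $H_D^\lambda$, the pencil argument at the first divisor, and the device of testing a discriminant at a coordinate vector appear in [7].

Besides elementary facts about blow-ups, the proof uses three classical results and nothing from [6] or [7]. The first two are the following.

- **Camacho–Lins Neto–Sad [2].** A generalized curve is reduced by the resolution of its curve of separatrices. Its multiplicity is one less than the multiplicity of that curve.
- **Camacho–Sad [3].** The indices along a smooth compact invariant curve $E$ add up to $E\cdot E$.

The third is the dictionary between Puiseux series and dual graphs, stated in §3.

## 2. Exponents are residues

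**Lemma 1.** *Let $\lambda\in(\mathbb C^*)^r$ and write $\sum_i\lambda_i\operatorname{div}(f_i\circ\pi)=\sum_F\tau_FF$. Suppose that*

$$\tau_E\tau_F\neq0\quad\text{and}\quad\tau_F/\tau_E\notin\mathbb Q_{<0}\qquad\text{at every crossing }E\cap F.\tag{N}$$

*Then $\mathcal L_\lambda\in\mathbb G_C$, and its index along $E$ at $E\cap F$ is $-\tau_F/\tau_E$. If (N) fails, then $\mathcal L_\lambda$ is dicritical.*

*Proof.* At a crossing of $E=\{s=0\}$ and $F=\{t=0\}$ we have
$$\pi^*(\omega_\lambda/f)=\tau_E\frac{ds}s+\tau_F\frac{dt}t+d\psi,$$
with $\psi$ holomorphic. At the other points of $E$ the middle term is absent. This gives the first assertion.

If (N) fails, then by connectedness some crossing has $\tau_F\ne0$ and $\tau_E/\tau_F\in\mathbb Q_{\le0}$. After absorbing $\psi$ into $t$, the leaves are $t=\text{const}\cdot s^{-\tau_E/\tau_F}$. They project to infinitely many separatrices. ∎

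If $C$ is invariant for $\omega=0$, then $\omega=h\,df$ at the points of $C\setminus\{0\}$, for a function $h$ on $C\setminus\{0\}$. This function is the residue of $\omega/f$. For $\omega=\omega_\lambda$ it equals $\lambda_i$ on $C_i$.

**Lemma 2.** *Let $\omega$, with an isolated zero, define $\mathcal F\in\mathbb G_C$. Then $h$ has a limit $\lambda_i\in\mathbb C^*$ at the origin along each $C_i$. Moreover $|\lambda|\ne0$, $\mathcal L_\lambda\in\mathbb G_C$, and $\lambda(\mathcal F)=\lambda$.*

*Proof.* Blow up the origin, and let $s=0$ be the exceptional curve. By [2], $\omega$ pulls back to $s^{m-1}\omega'$, where $\omega'$ generates the transformed foliation. Also $f$ pulls back to $s^{m-1}f'$, where $f'$ is a reduced equation of the total transform. So $\omega/f$ pulls back to $\omega'/f'$.

Locally, $\omega'$ is again a generalized curve, with curve of separatrices $f'=0$, so we can iterate. At the end the foliation is reduced and has no saddle-nodes. Hence
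$$\pi^*(\omega/f)=A\frac{ds}s+B\frac{dt}t$$
at each crossing, with $A,B$ units and $B(0)/A(0)\notin\mathbb Q_{<0}$. At the other points of the exceptional divisor the form is $A\,ds/s+B\,dt$, with $A$ a unit.

The residue along each component $F$ of $\pi^{-1}C$ is therefore holomorphic and nowhere zero. If $F$ is exceptional, it is compact, so the residue is a constant $\theta_F$. If $F$ is the strict transform of $C_i$, the residue is $h$. Thus $\lambda_i\neq0$ exists, and we put $\theta_F=\lambda_i$.

The index along $E$ at $E\cap F$ is $-\theta_F/\theta_E$. So the Camacho–Sad formula says that $(\sum\theta_FF)\cdot E=0$ for every exceptional $E$. The divisor $\sum\tau_FF$ of Lemma 1 has the same property and the same non-exceptional part. The intersection matrix of the exceptional components is non-degenerate, so $\theta=\tau$.

Hence (N) holds, and $\mathcal F$ and $\mathcal L_\lambda$ have the same indices. These determine all ratios $\tau_F/\tau_E$, and so determine $\lambda$ up to scale. Finally, $|\lambda|$ is the value of $\tau$ on the first component, so it is non-zero. ∎

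## 3. Perfect adjoints in terms of roots

This section concerns curves only. Fix coordinates with $x=0$ not tangent to $C$. Multiplying $f$ by a unit, write
$$f=\prod_{\alpha\in R}(y-\alpha(x)),$$
where $R$ consists of $m$ Puiseux series of order at least $1$.

Let $q\in\mathbb Q_{>0}$, and let $\phi$ be a finite Puiseux sum with exponents in $(0,q)$. The *disc* $D=(\phi,q)$ is the set of Puiseux series
$$\gamma=\phi+c\,x^q+\text{higher terms},\qquad c=:c_D(\gamma)\in\mathbb C.$$
Put
$$S_D=c_D(R\cap D),\qquad k_D=\#S_D,\qquad R_{D,c}=\{\alpha\in R\cap D:c_D(\alpha)=c\}.$$
Call $D$ a *node* if $k_D\geq2$.

The non-empty sets $R\cap D$ are called *clusters*. Under inclusion they form a tree, with root $R$ and with the $m$ singletons as leaves. Every cluster that is not a singleton equals $R\cap D$ for a unique node $D$, and its children are the $k_D$ sets $R_{D,c}$, $c\in S_D$. Hence
$$\sum_{D\text{ node}}(k_D-1)=m-1.\tag{1}$$

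The *denominator* of a series is the least common denominator of its exponents. For a node $D=(\phi,q)$, let $d$ be the denominator of $\phi$, and let $e$ be the denominator of the number $d\cdot q$. The Galois conjugations preserving $D$ are those fixing $x^{1/d}$. They act on $c_D$ through the full group $\mu_e$ of $e$-th roots of unity.

A series $\gamma$ *exits at* $(D,c)$ if $D$ is a node, $\gamma\in D$, and $c=c_D(\gamma)\notin S_D$. In that case $q=\max_{\alpha\in R}\operatorname{ord}(\gamma-\alpha)$, so $\gamma$ exits at no other pair. We call $\phi+cx^q$ its *truncation*.

We use the classical description of the resolution by Puiseux series ([17, Chapters 3, 4 and §9.4]; see also [10]).

> **Dictionary.** Conjugacy classes of nodes correspond bijectively to bifurcation divisors. Let $D$ correspond to $E$.
>
> 1. We have $m(E)=de$. A dead arc starts at $E$ if and only if $e>1$ and $0\notin S_D$, and then $m(E_{\rm end})=d$. The number $b_E$ is the number of $\mu_e$-orbits in $S_D$, plus one if there is a dead arc.
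> 2. Among branches not tangent to $x=0$, the curvettes of $E$, and of $E_{\rm end}$ if it exists, are those with a root that exits at some $(D,c)$ and has the same denominator as its truncation. Such a branch is a curvette of $E_{\rm end}$ if $e>1$ and $c=0$. Otherwise it is a curvette of $E$, and its point on $E$ determines and is determined by $c^e$.

In particular, **$C$ is kind if and only if $e\le2$ at every node with $0\notin S_D$.**

Let $Z$ be a curve not tangent to $x=0$, possibly non-reduced. It has $m_0(Z)$ roots, counted with multiplicity. Let $T_D$ be the set of $c$ such that some root of $Z$ exits at $(D,c)$. This set is $\mu_e$-stable.

**Proposition 3.** *For any $C$-ramification $\rho$ in these coordinates, the following are equivalent.*

1. *$\rho^{-1}Z$ is a perfect adjoint of $\rho^{-1}C$.*
2. *$m_0(Z)=m-1$, and $\#T_D=k_D-1$ for every node $D$.*
3. *$C$ is kind and $Z$ is standard.*

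Condition 3 involves neither $\rho$ nor the coordinates. So if condition 1 holds for one $C$-ramification, it holds for all.

*Proof.* Call $Z$ *separated* if its roots are simple, all of them exit, and no two exit at the same pair. By (1), condition 2 says that $Z$ is separated and $\#T_D=k_D-1$ for all nodes.

If $Z$ is separated, a conjugation fixing the truncation of a root must fix that root. So each root has the same denominator as its truncation.

**1 ⇔ 2.** The curve $Y=\rho^{-1}C$ is the union of the smooth graphs $v=\alpha(u^n)$. It is resolved by blowing up the points common to two or more branches. This creates one component $E_D$ for each disc $D=(\phi,q)$ with $nq\in\mathbb Z$ and $\#(R\cap D)\geq2$. These discs include all nodes. The function $(v-\phi(u^n))/u^{nq}$ is a coordinate on $E_D$. In this coordinate, $S_D$ is the set of points where $E_D$ meets later components or the strict transform $Y'$.

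Let $p$ be the point whose blow-up creates $E_D$, and let $p'$ run over the blown-up points of $E_D$. The strict transform $W'$ of any curve $W$ satisfies
$$W'\cdot E_D=m_p(W)-\sum_{p'}m_{p'}(W).$$
This system is triangular. Hence $m_p(W)=m_p(Y)-1$ holds at all blown-up points if and only if, for all $E_D$,
$$W'\cdot E_D=Y'\cdot E_D+\#\{p'\}-1=k_D-1.$$
At the remaining infinitely near points of $Y$, the multiplicity condition says that $W'\cap Y'=\emptyset$.

So $W$ is a perfect adjoint if and only if it consists of $k_D-1$ curvettes of each $E_D$, through distinct points. The curvettes of $E_D$ not tangent to $u=0$ are the smooth graphs $v=\phi(u^n)+cu^{nq}+\cdots$ with $c\notin S_D$.

For $W=\rho^{-1}Z$, this shows that 1 implies 2. Conversely, under 2 the roots of $Z$ have the denominators of their truncations, which divide $n$. So $\rho^{-1}Z$ is such a union of graphs.

**2 ⇔ 3.** By the dictionary, a standard curve is separated. We may therefore assume that $Z$ is separated. Its branches are then curvettes through distinct points, one for each $\mu_e$-orbit in $T_D$, with $D$ running over the nodes up to conjugacy. It remains to count. Let $j$ be the number of curvettes of $E$ in $Z$.

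Suppose there is no dead arc at $E$. Then $e=1$ or $0\in S_D$, so $k_D-1=e(b_E-1)$ and $\#T_D=ej$. These agree if and only if $j=b_E-1$.

Suppose there is a dead arc. Then $e\ge2$ and $k_D=e(b_E-1)$. Also $\#T_D=ej+\delta$, where $\delta\in\{0,1\}$ records whether $0\in T_D$ and is the number of curvettes of $E_{\rm end}$ in $Z$. So $\#T_D=k_D-1$ reads
$$e\,(b_E-1-j)=1+\delta.\tag{2}$$
This holds if and only if $e=2$, $\delta=1$ and $j=b_E-2$. ∎

## 4. Interpolation

Given complex weights $w=(w_\alpha)_{\alpha\in R}$, write $w(K)=\sum_{\alpha\in K}w_\alpha$ for $K\subset R$. For each node $D$ define polynomials
$$Q_D(z)=\prod_{c\in S_D}(z-c),\qquad H_D^w(z)=Q_D(z)\sum_{c\in S_D}\frac{w(R_{D,c})}{z-c}.$$
Then $\deg H_D^w\le k_D-1$, and the coefficient of $z^{k_D-1}$ is $w(R\cap D)$. For $c\in S_D$, we have $H_D^w(c)=0$ if and only if $w(R_{D,c})=0$.

Call $H_D^w$ *good* if it has degree $k_D-1$ and its zeros are simple and lie outside $S_D$.

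**Proposition 4.** *Let $g\in\mathbb C\{x,y\}$. Suppose that for each $\alpha\in R$ the series $g_\alpha(x)=g(x,\alpha)/f_y(x,\alpha)$ has a finite limit $w_\alpha$ at $x=0$, and that $w(R)\ne0$.*

*Then $Z=\{g=0\}$ has multiplicity $m-1$ and is not tangent to $x=0$. It satisfies the conditions of Proposition 3 if and only if every $H^w_D$ is good.*

*Proof.* Divide $g$ by the Weierstrass polynomial $f$, and apply Lagrange interpolation to the remainder. This gives
$$\boxed{\ \frac gf=\psi+\sum_{\alpha\in R}\frac{g_\alpha(x)}{y-\alpha(x)}\ },\qquad\psi\in\mathbb C\{x,y\}.\tag{3}$$
Multiply by $f$. Since all $\alpha$ have order at least $1$, every term of $g$ has total degree at least $m-1$. The coefficient of the monomial $y^{m-1}$ is $w(R)\ne0$. This proves the first assertion.

Now let $D=(\phi,q)$ be a node. Substitute $y=\phi+zx^q$ and expand in powers of $x$, with coefficients in $\mathbb C(z)$. If $\gamma\in D$, the leading term of $y-\gamma$ is $(z-c_D(\gamma))x^q$. If $\gamma\notin D$, the leading term has order less than $q$ and does not involve $z$. So (3) becomes
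$$\frac gf=\frac{H^w_D(z)}{Q_D(z)}\,x^{-q}+\text{higher terms}.$$
Compare this with $g=\text{unit}\cdot\prod_\gamma(y-\gamma)$, where $\gamma$ runs over the roots of $Z$. If $H_D^w\neq0$, we obtain
$$\frac{H_D^w(z)}{Q_D(z)}=\text{const}\cdot\frac{\prod_{\gamma\in D}(z-c_D(\gamma))}{\prod_{\alpha\in R\cap D}(z-c_D(\alpha))}.$$
Thus, provided $H_D^w\ne0$, the set $T_D$ is the set of zeros of $H_D^w$ outside $S_D$. In that case $\#T_D=k_D-1$ if and only if $H_D^w$ is good.

This proves "if". For "only if", descend the tree of clusters, starting from $w(R)\neq0$. If $w(R\cap D)\ne0$, then $H_D^w\ne0$, so $H_D^w$ is good. Hence $w(R_{D,c})\neq0$ for every child, and the induction continues. ∎

## 5. Proof of the theorem

Give each root $\alpha$ of $C_i$ the weight $\lambda_\alpha=\lambda_i$, so that $\lambda(R)=|\lambda|$. Define $V_C\subset\mathbb P^{r-1}$ by the following conditions.

- **(V1)** $\lambda(K)\ne0$ for every cluster $K$.
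- **(V2)** For every node $D$ with $q>1$, the discriminant of $H_D^\lambda$, taken in degree $k_D-1$, is non-zero.

These require finitely many homogeneous polynomials in $\lambda$ not to vanish, so $V_C$ is Zariski open. Condition (V1) includes $|\lambda|\ne0$ and $\lambda_i\neq0$ for all $i$.

### Proof of (a)

By §2, in both cases $h\to\lambda_i$ along $C_i$, and $|\lambda|\neq0$. Let $g=\omega(X)$, where $X(0)=a\,\partial_x+b\,\partial_y$. Along $y=\alpha(x)$ we have $g=h\,df(X)$ and $f_x=-\alpha'f_y$. Hence
$$w_\alpha=\lambda_\alpha\,\bigl(b-a\,\alpha'(0)\bigr).$$
Since $|\lambda|\ne0$, we have $w(R)\ne0$ for generic $[a:b]$. So Proposition 4 applies.

At a node with $q>1$, all $\alpha\in R\cap D$ have the same $\alpha'(0)$. For generic $[a:b]$, the polynomial $H_D^w$ is therefore a non-zero multiple of $H_D^\lambda$.

The only other possible node is $D=(0,1)$, where $c_D(\alpha)=\alpha'(0)$. There
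$$H_D^w=bH_D^\lambda-aG,\qquad G=zH_D^\lambda-|\lambda|\,Q_D.$$
If $H_D^\lambda$ has a zero in $S_D$, so does $H_D^w$. Otherwise $G$ and $H_D^\lambda$ are coprime, and $\deg G\le\deg H_D^\lambda=k_D-1$. So $G/H_D^\lambda$ is a rational map of degree $k_D-1$. Its fibre over a generic value $b/a$ consists of $k_D-1$ distinct points outside $S_D\cup\{\infty\}$. Hence $H_D^w$ is good.

Thus, for generic $[a:b]$, all $H_D^w$ are good exactly when no $H_D^\lambda$ has a zero in $S_D$ and those with $q>1$ are good. As $\lambda(R)\ne0$, this is (V1) and (V2). Propositions 3 and 4 now give (a). ∎

Applying (a) to the foliations $\mathcal L_\lambda$ shows that $V_C$ does not depend on the coordinates.

### Proof of (b)

If $\lambda\in U_C$, then $\lambda\in V_C$ by (a), and $\mathcal L_\lambda$ is not dicritical by Lemma 2.

Conversely, let $\lambda\in V_C$ with $\mathcal L_\lambda$ not dicritical. By Lemma 1, $\mathcal L_\lambda\in\mathbb G_C$. By (a), it suffices to show that $\mathcal L_\lambda\in\mathbb G_C^*$.

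Let $\rho$ be a $C$-ramification, and work in its coordinates. The foliation $\rho^*\mathcal L_\lambda$ is logarithmic along $Y=\rho^{-1}C$, with exponents $\lambda_\alpha$. It has finitely many separatrices because $\rho$ is finite. By Lemma 1, applied to $Y$, it lies in $\mathbb G_Y$ and its indices are the numbers $-\tau_F/\tau_E$.

Each corner of the resolution of $Y$ joins some $E_D$ to the component $F$ obtained by blowing up a point $c\in S_D$. Since $R_{D,c}$ is a cluster, (V1) gives
$$\tau_F-\tau_{E_D}=\lambda(R_{D,c})\neq0.$$
So the index at this corner is not $-1$. ∎

### Proof of (c)

Vectors with positive real entries are Zariski dense and satisfy (N). So (b) shows that $U_C\ne\emptyset$ if and only if $V_C\neq\emptyset$. If $\lambda\in V_C$, then $C$ is kind, by (a) applied to $\mathcal L_\lambda$. The assertion about $\wp(\mathcal F)$ also follows from (a).

It remains to show that $V_C\ne\emptyset$ when $C$ is kind. Since $\mathbb P^{r-1}$ is irreducible, we may satisfy the defining conditions one at a time. Condition (V1) holds at $(1,\dots,1)$.

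For (V2) at a node $D$, choose $\alpha\in R\cap D$, with $c=c_D(\alpha)$ equal to $0$ if possible. Let $\lambda$ be $1$ on the branch of $\alpha$ and $0$ on the other branches. The values of $c_D$ on the conjugates of $\alpha$ in $D$ are equidistributed over $\mu_e c$. So, up to a non-zero constant,
$$H_D^\lambda=\frac{Q_D(z)}{z}\quad\text{if }c=0,\qquad\qquad H_D^\lambda=\frac{z^{e-1}\,Q_D(z)}{z^e-c^e}\quad\text{if }c\neq0.$$
In the second case $0\notin S_D$, so $e\le2$ by kindness. In both cases the polynomial has degree $k_D-1$ and simple zeros. Its discriminant is therefore non-zero. ∎
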